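\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{example}{\indent Example}[section]
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\bar{\mathcal{Q}}}
\newcommand{\rrr}{\mathfrak{R}}
\newcommand{\zz}{\mathbb{Z}}

\title{On the Minimum Size of Linear Programs for Decoding Nonbinary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lower bounds are derived on the size of the linear programs used for decoding nonbinary linear codes. The cascaded representation of Flanagan, Skachek, Byrne and Greferath describes a parity check of degree $d$, over a ring with $q$ elements, by $(d-2)q^2$ inequalities. It is proved that, for a check with unit coefficients, every exact representation needs $d^{1-o(1)}q^2$ inequalities, whatever auxiliary variables it uses. The bound is uniform over all finite rings. For finite fields and for $\zz_q$, the minimum size is shown to be $\Theta(dq^2)$ once $q$ exceeds a fixed power of $d$. It is also shown that for every bounded-degree code with $m$ checks of degree at least three, unit coefficients and no cycles of length four, the minimum size of the whole decoding program is $\Theta(mq^2)$.

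\textbf{Keywords:} Linear-programming decoding, nonbinary codes, extension complexity, LDPC codes.
\end{abstract}

\section{Introduction}

\emph{Linear-programming} (LP) decoding was introduced for binary codes by Feldman, Wainwright and Karger~\cite{FWK}, and was extended to codes over finite rings by Flanagan, Skachek, Byrne and Greferath~\cite{FSBG}. The decoder optimizes over a polytope obtained by requiring, for each parity check, membership in the convex hull of the local codewords. Its cost depends on how this convex hull is represented.

Three equivalent representations are given in~\cite{FSBG}. For a check of degree $d$ over a ring with $q$ elements, they use $q^{d-1}$, $O(qd^q)$ and $(d-2)q^2$ inequalities. The last is the \emph{cascaded} representation, whose binary version is due to~\cite{CS},~\cite{YWF}. The concluding section of~\cite{FSBG} asks for further reductions in size.

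Later work has lowered the cost of decoding in other ways. Iterative solvers were developed in~\cite{GB},~\cite{PVF}. Relaxations built from binary checks were studied in~\cite{HY},~\cite{LD}. Families of facets over prime fields, and an adaptive decoder using them, were obtained in~\cite{RH}. To our knowledge, no published exact representation improves the order $dq^2$ for general $q$, and the only published lower bound is the dimension, which has order $dq$. A comparable gap for the spanning tree polytope is studied in~\cite{PP}.

In this work we prove a converse to the representation theorems of~\cite{FSBG}. For every $\varepsilon>0$, every finite ring and every $d\ge3$, an exact representation of a check with unit coefficients has at least $c_\varepsilon d^{1-\varepsilon}q^2$ inequalities. Thus neither exponent in $dq^2$ can be lowered, in any range of the two parameters. For instance, a check of degree proportional to $q$ needs $q^{3-o(1)}$ inequalities. For finite fields and for $\zz_q$ we remove the loss $d^{\varepsilon}$ when $q\ge d^C$, where $C$ is an absolute constant. We do not remove it in the remaining cases. Finally, we determine the order of the minimum size of the complete program for bounded-degree \emph{low-density parity-check} (LDPC) codes without four-cycles.

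The proofs start from the factorization theorem of Yannakakis~\cite{Y}. We construct a random submatrix of the slack matrix which has rank $d-1$, and show that each term of a nonnegative factorization contributes to it with probability roughly $q^{-2}$ at most. The inequalities involved are of the subadditive kind studied by Gomory~\cite{Go}. The role of the rank is similar to that in Alon's theorem on partitioning complete hypergraphs~\cite{Al}. We also use the sunflower lemma~\cite{ER} and Pl\"unnecke's inequality~\cite{Pl}, the latter in the manner of Gyarmati, Matolcsi and Ruzsa~\cite{GMR}.

Section~\ref{sec:general} fixes the notation, and Section~\ref{sec:random} constructs the random submatrix. The bound for arbitrary rings is proved in Section~\ref{sec:rings}, and the exact order for large alphabets in Section~\ref{sec:large}. Section~\ref{sec:ldpc} treats LDPC codes. Open questions are collected in Section~\ref{sec:future}.

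\section{General Settings}
\label{sec:general}

Let $\rrr$ be a finite ring with identity, with $q\ge2$ elements and additive group $G$. Throughout, the nonzero entries of a parity-check matrix are assumed to be units. As in~\cite{FSBG}, the map $\Xi$ replaces each symbol $a_i$ of a word by the indicators of the events $a_i=g$, $g\ne0$. Multiplication by a unit permutes the values of a symbol. The convex hull associated with a check of degree $d\ge3$ is therefore affinely isomorphic to
\[
\cK_d=\operatorname{conv}\Xi(\code_d),\qquad \code_d=\{a\in G^d : a_1+\dots+a_d=0\}.
\]
We identify the vertices of $\cK_d$ with $\code_d$. Every function $a\mapsto\sum_i\varphi_i(a_i)$ is the restriction of an affine function. We write $ge_i$ for the word with $g$ in position $i$ and zeros elsewhere.

The \emph{extension complexity} $\xc(\cP)$ of a polytope $\cP$ is the least number of inequalities in a linear system whose solution set maps affinely onto $\cP$. Variables and equations are not counted. Passing to a face or to a projection does not increase $\xc$. We have
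\begin{equation}
(d-1)(q-1)\le\xc(\cK_d)\le(d-2)q^2 .
\label{eq:known}
\end{equation}
The lower bound holds because the first $d-1$ symbols are unconstrained, so that $\dim\cK_d\ge(d-1)(q-1)$. The upper bound is the cascaded representation of~\cite[Section IX]{FSBG}.

\begin{theorem}[Yannakakis~\cite{Y}]
\label{thm:yan}
Let $\cP$ be a polytope of positive dimension. Then $\xc(\cP)$ is the least number of nonnegative functions on the vertex set such that every affine function which is nonnegative on $\cP$ is, on the vertices, a nonnegative combination of them.
\end{theorem}

We call these functions \emph{generators}. A generator that has a positive coefficient in the expression for $f$ must vanish at all zeros of $f$.

Next, consider a finite set $R$ together with at most $h$ maps on $R$ which separate its points. A subset of $R$ is a \emph{sunflower} if each map is constant or injective on it. The \emph{depth} of an element of $R$ is the largest size of a sunflower containing it.

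\begin{lemma}
\label{lem:sun}
At most $h!L^h$ elements of $R$ have depth less than $L$.
\end{lemma}

\begin{IEEEproof}
Represent an element $\omega$ by the set of pairs $(\lambda,\lambda(\omega))$, where $\lambda$ runs over the maps. By the Erd\H{o}s--Rado lemma~\cite{ER}, among more than $h!L^h$ sets of size at most $h$ there are $L$ whose pairwise intersections all coincide. The corresponding elements form a sunflower.
\end{IEEEproof}

\section{A Random Submatrix of the Slack Matrix}
\label{sec:random}

\subsection{Approximation by Random Characters}

Let $\chi_1,\dots,\chi_t$ be independent uniformly random characters of $G$, and put
\[
\|g\|=\Big(\frac1t\sum_{\tau=1}^t|1-\chi_\tau(g)|^2\Big)^{1/2}.
\]
This function is symmetric and satisfies the triangle inequality. Two tuples are \emph{$\eta$-close} if every coordinate of their difference has norm at most $\eta$. A \emph{form of height $M$} on $G^n$ is a map $x\mapsto\sum_l\lambda_lx_l$ with integer coefficients $|\lambda_l|\le M$.

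\begin{proposition}
\label{prop:approx}
Let $\nu$ be a probability distribution on a subgroup $\Gamma\le G^n$. Suppose that every form of height $M$ either vanishes on $\Gamma$ or takes each value with $\nu$-probability at most $\kappa$. Let $\eta>0$ and the integer $A\ge1$ satisfy
\[
16n\ln(2M+1)\le\eta^2M,\qquad 8(A-1)\le\eta^2t .
\]
Then, except with probability $\big(4t(2M+1)^{3nt}\kappa\big)^A$, every element of $\Gamma$ is $\eta$-close to an element of the support of $\nu$.
\end{proposition}

The proof is given in the Appendix.

We now fix the constants. Let $k\ge1$ be an integer and $\sigma=1/(24k)$. Choose an integer $M\ge1$ with $16(k+3)\ln(2M+1)\le\sigma^2M$, and put
\[
h=(2M+1)^4,\qquad A=8M(hk+h+2).
\]
The integers $L_0$ and $t$ are sufficiently large in terms of $k$, and $q$ is sufficiently large in terms of all of these. Implied constants depend only on $k$. Forms have height $M$ unless stated otherwise. For $n\le k+3$ and $\eta=\sigma$, the exceptional probability in Proposition~\ref{prop:approx} is $O(\kappa^A)$.

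Sunflowers in $G^3$ and $G^4$ are taken with respect to the forms. The \emph{hull} of a set $S$ of zero-sum triples or quadruples is the common kernel of the forms that vanish on $S$. A nonzero hull is \emph{admissible} if each form either vanishes on it or takes at least $L_0$ values on it. There are at most $2^h$ hulls of each length. Consider a sunflower of size at least $L_0$ whose members have the same coordinate sum. After one member is translated to the origin, its hull is admissible.

We also need a subgroup $G_0\le G$ such that
\begin{equation}
|G_0|\ge\sqrt q,\qquad nG_0=0\ \text{ or }\ |nG_0|\ge q^{1/(4M)}\quad(1\le n\le2M).
\label{eq:G0}
\end{equation}
Start with $G_0=G$. While some $n$ violates the second condition, replace $G_0$ by the kernel of multiplication by $n$ on it. Each $n$ is used at most once, and each step has index less than $q^{1/(4M)}$. This gives~\eqref{eq:G0}.

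\subsection{Valid Inequalities}

Choose $p_1,p_2,p_3,g_1,\dots,g_{k-1}\in G$ uniformly and independently. Put
\[
s=p_1+p_2+p_3,\qquad g_k=p_1-g_1-\dots-g_{k-1},
\]
and let $W_0=0$, $W_1=\frac13+2\sigma$, $W_2=\frac23-2\sigma$, $W_3=1$.

A \emph{marker} is a random element of $G$ with a weight of at least $3\sigma$. The \emph{basic} markers are $p_1,p_2,p_3$, of weight $W_1$, and their three pairwise sums, of weight $W_2$. The other markers will be specified later. They come in \emph{batches}, and their total number is bounded in terms of $k$ and $M$. Each batch has its own \emph{noise}, a uniform element of a subgroup of a power of $G$, independent of everything else. A marker of the batch is an integer combination of $p_1,p_2,p_3,g_1,\dots,g_{k-1}$ plus a coordinate of the noise.

For a multiset $Z$ of markers, let $\Sigma Z$ be its sum and $w(Z)$ its total weight. We say that $p_\iota$ \emph{occurs} in $Z$ if its coefficient in $\Sigma Z$ is not divisible by the exponent of $G_0$. We call $Z$ \emph{noise-free} if the noise part of $\Sigma Z$ vanishes identically. A batch is \emph{sound} if every multiset $Z$ of its markers with $w(Z)<1$ satisfies one of the following:
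\begin{enumerate}
\item the noise part of $\Sigma Z$ takes at least $L_0$ values;
\item $Z$ is noise-free and $w(Z)\ge W_n$, where $n$ of the elements $p_\iota$ occur in $Z$.
\end{enumerate}
Note that $w(Z)<1$ implies $|Z|<1/(3\sigma)\le M$. Call an outcome \emph{good} if $\|s-\Sigma Z\|>1$ for every multiset $Z$ of markers with $w(Z)<1$.

\begin{lemma}
\label{lem:good}
If all batches are sound, the outcome is good with probability at least $1/2$.
\end{lemma}

\begin{IEEEproof}
Fix $Z$ with $w(Z)<1$. Divide it into parts: its intersections with the batches, and single basic markers. If some part is not noise-free, then $\Pr(\Sigma Z=s)\le1/L_0$.

Suppose that all parts are noise-free. If each $p_\iota$ occurred in $Z$, then each would occur in some part. Since $W_1\le W_2$, $W_1+W_2=1$ and $3W_1>1$, soundness would give $w(Z)\ge1$. So some $p_\iota$ does not occur. As it runs through a coset of $G_0$, the element $s-\Sigma Z$ takes $|G_0|$ distinct values. Hence $\Pr(\Sigma Z=s)\le q^{-1/2}$.

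For fixed $g\ne0$, the variable $|1-\chi_\tau(g)|^2$ lies in $[0,4]$ and has mean $2$. Hoeffding's inequality gives $\Pr(\|g\|\le1)\le e^{-t/8}$. The number of multisets $Z$ is bounded in terms of $k$ and $M$, so a union bound completes the proof.
\end{IEEEproof}

Let $\pi(g)$ be the minimum of $1$ and of the weights of all multisets $Z$, possibly empty, with
\[
\|g-\Sigma Z\|\le\sigma(|Z|+1/d).
\]
Choose $y\in G^d$ uniformly subject to $\sum_ly_l=-p_2-p_3$. For $i,j\in\{2,\dots,d\}$ and $a\in\code_d$, define
\[
a^i=y+p_2e_1+p_3e_i,\qquad c^j=y-p_1e_j,\qquad f_j(a)=\sum_{l=1}^d\pi(a_l-c^j_l)-1 .
\]
Each $a^i$ is uniform on $\code_d$, and the pair $(y,p_2)$ is uniform on $G^{d+1}$.

\begin{lemma}
\label{lem:ineq}
For a good outcome the following hold.
\begin{enumerate}
\item $f_j\ge0$ on $\code_d$.
\item Let $a\in\code_d$ and $a-c^j=\sum_{l=1}^nv_le_{j_l}+v'$, where the positions $j_l$ need not be distinct. Suppose that $(v_1,\dots,v_n)$ is $\sigma$-close to a tuple of markers of total weight $1$, and that $v'$ is $(\sigma/d)$-close to $0$. Then $f_j(a)=0$.
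\item $f_j(a^i)=6\sigma$ if $i\ne j$, and $f_j(a^j)=0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The coordinates of $a-c^j$ sum to $s$. If $f_j(a)<0$, the union $Z$ of the multisets attaining the values $\pi(a_l-c_l^j)$ satisfies $w(Z)<1$ and $\|s-\Sigma Z\|\le\sigma(|Z|+1)<1$. This is impossible for a good outcome.

For the second claim, group the markers by position. This gives $f_j(a)\le0$.

Finally, $\pi(0)=0$, $\pi(p_\iota)\le W_1$ and $\pi(s-p_\iota)\le W_2$. The first claim gives $\pi(p_\iota)+\pi(s-p_\iota)\ge1$, so both bounds are equalities. Since $a^i-c^j=p_1e_j+p_2e_1+p_3e_i$, the third claim follows.
\end{IEEEproof}

We say that a set $X\subseteq\code_d$ \emph{survives} if the outcome is good and, for some $i$ and $j$, the set $X$ contains $a^i$ but no zero of $f_j$. Necessarily $i\ne j$.

\begin{proposition}
\label{prop:rank}
Suppose that all batches are sound and that every fixed set $X$ survives with probability at most $\rho$. Then at least $(d-1)/(2\rho)$ nonnegative functions are needed to generate all the $f_j$ arising from good outcomes. In particular, $\xc(\cK_d)\ge(d-1)/(2\rho)$.
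\end{proposition}

\begin{IEEEproof}
For a good outcome, the matrix $(f_j(a^i))$ has rank $d-1$. The generators express it as a sum of matrices of rank at most one, and a term is nonzero only if the support of its generator survives. So at least $d-1$ supports survive. Take expectations and use Lemma~\ref{lem:good} and Theorem~\ref{thm:yan}.
\end{IEEEproof}

\begin{example}
In the cascaded representation, a generator is the indicator of the words with three prescribed block sums. Its support contains some $a^i$ with probability at most $3/q^2$. The set $\{a:a_1=0\}$ contains some $a^i$ with the much larger probability $1/q$. The batches will place zeros of every $f_j$ in such larger sets.
\end{example}

\section{Lower Bound for Arbitrary Rings}
\label{sec:rings}

The index $j$ in the definition of survival may depend on $y$, so $c^j$ need not be a typical word. Pl\"unnecke's inequality allows us to pass from $c^j$ to typical words nearby.

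We recall the statement. The \emph{addition graph} of finite sets $Y,B$ in an abelian group has layers $Y,Y+B,Y+B+B,\dots$, with an edge from $x$ to $x+b$ in the next layer for each $b\in B$. A \emph{channel} consists of all paths from the first layer to a chosen subset of layer $k$, the first layer being numbered $0$. Let $D_i$ be the minimum, over nonempty subsets $Z$ of layer $0$ of the channel, of the number of descendants of $Z$ in layer $i$ divided by $|Z|$. Channels of addition graphs are commutative graphs, and Pl\"unnecke's theorem states that $D_i^{1/i}$ is nonincreasing for such graphs~\cite{Pl},~\cite{Pe},~\cite{Ru}.

Write $E(g)=\{ge_1,\dots,ge_d\}$. The next lemma is a channel version of the restricted-sum bound in~\cite{GMR}.

\begin{lemma}
\label{lem:plun}
Let $k\ge2$, let $\gamma=\gamma_1+\dots+\gamma_k$ in $G$, and let $Y,T\subseteq G^d$ satisfy $T\subseteq Y+E(\gamma)$. Put
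\[
V_l=\Big(Y+\sum_{n\ne l}E(\gamma_n)\Big)\cap\big(T-E(\gamma_l)\big).
\]
Then $|T|\le2d^{1/k}\log_2(2d)\sum_{l=1}^k|V_l|$.
\end{lemma}

\begin{IEEEproof}
Assume $T\neq\emptyset$. Assign each $y\in T$ to one $c\in Y$ with $y\in c+E(\gamma)$. Each $c$ receives at most $d$ elements. Hence there are $D\in[1,d]$ and a set $Y'\subseteq Y$ whose members receive between $D$ and $2D$ elements, with $2D|Y'|\ge|T|/\log_2(2d)$.

In $G^d\times\zz^k$, consider the addition graph of $Y'\times\{0\}$ and $\bigcup_lE(\gamma_l)\times\{\epsilon_l\}$, where $\epsilon_l$ are the unit vectors. Take the channel ending in $T\times\{(1,\dots,1)\}$. Since $E(\gamma)\subseteq\sum_lE(\gamma_l)$, we have $D_k\ge D$. Layer $k-1$ therefore has at least $D^{1-1/k}|Y'|$ vertices. Each of them has the form $(b,\sum_{n\ne l}\epsilon_n)$ with $b\in V_l$, and the claim follows.
\end{IEEEproof}

We now define the batches for this section, where $k\ge2$. Let $U=\{v\in G_0^k:\sum_nv_n=0\}$. For $1\le l\le k$ and each admissible $\Gamma\le G^3$, put
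\[
\Gamma_l=\{(v_1,\dots,v_l+x_1,\dots,v_k,\,x_2,x_3):v\in U,\ x\in\Gamma\}\le G^{k+2}.
\]
The noise of the batch $(l,\Gamma)$ is uniform on $\Gamma_l$. Its markers are the coordinates of $(g_1,\dots,g_k,p_2,p_3)$ plus the noise.

The first $k$ markers form class $1$ and share its weight equally. The last two form classes $2$ and $3$. At most one coordinate $x_\iota$ vanishes on $\Gamma$. If none does, each class has weight $\frac13$. If $x_\iota$ vanishes, class $\iota$ has weight $W_1$ and the other two have weight $\frac13-\sigma$. The total weight is $1$, and every marker has weight at least $3\sigma$.

A form $\mu$ on $\Gamma_l$ can be written as $\mu'(v)+\lambda(x)$, where $\lambda=(\mu_l,\mu_{k+1},\mu_{k+2})$. The form $\mu'$ vanishes on $U$ exactly when $(\mu_n-\mu_k)G_0=0$ for all $n\le k$. Otherwise it takes at least $q^{1/(4M)}$ values, by~\eqref{eq:G0}.

\begin{lemma}
These batches are sound.
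\end{lemma}

\begin{IEEEproof}
Let $\mu$ be the multiplicity vector of a multiset $Z$ with $w(Z)<1$. If $Z$ is not noise-free, its noise takes at least $L_0$ values by the preceding remark. Suppose it is noise-free. If $p_1$ occurs, then $\mu_kG_0\ne0$, and hence $\mu_n\ge1$ for all $n\le k$. Thus $Z$ contains class $\iota$ whenever $p_\iota$ occurs. This gives the required weight if two or three of the $p_\iota$ occur.

If only $p_\iota$ occurs, there are two possibilities. Either $Z$ is exactly class $\iota$, in which case $x_\iota$ vanishes on $\Gamma$ and $w(Z)=W_1$. Or $Z$ has a further marker, and $w(Z)\ge\frac13-\sigma+3\sigma=W_1$.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for every finite ring with $q\ge2$ elements and every $d\ge3$,
\[
c_\varepsilon\,d^{1-\varepsilon}q^2\le\xc(\cK_d)\le(d-2)q^2 .
\]
\end{theorem}

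\begin{IEEEproof}
Fix $k\ge2$ with $2/k<\varepsilon$. By~\eqref{eq:known}, we may assume that $q$ is large. Fix $X\subseteq\code_d$ and put $X'=X-E(p_2)-E(p_3)$. If $X$ survives, then $y\in X'$.

For $b\in G^d$, let $R(b)$ be the set of triples $r$ for which $b+E(r_1)+E(r_2)+E(r_3)$ meets $X$. All these triples have the same sum. Let $L\ge L_0$ and $v\in U$. Call a word $c$ \emph{$(v,l)$-deep} if there is a word
\[
b\in c+\sum_{n\ne l}E(g_n+v_n)
\]
such that $(g_l+v_l,p_2,p_3)$ belongs to $R(b)$ and has depth at least $L$ there. Call $c$ \emph{$L$-heavy} if, for some $l$, it is $(v,l)$-deep for at least a fraction $1/(2k)$ of all $v\in U$. These notions do not depend on the noise or the characters. No word is $L$-heavy for $L>q^2$.

\emph{Step 1: words that are not heavy.} We claim that
\begin{equation}
\Pr\big(y\in X'\text{ and some }c^j\text{ is not $L$-heavy}\big)=O\big(d^{1/k}\log(2d)\,L^h/q^2\big).
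\label{eq:light}
\end{equation}
Fix $g_1,\dots,g_k,p_2,p_3$. Let $T$ be the set of values of $y$ in this event, and for each of them choose a word $c(y)\in y-E(p_1)$ that is not $L$-heavy. For $v\in U$, let $T_v$ consist of those $y\in T$ for which $c(y)$ is not $(v,l)$-deep for any $l$. For uniform $v$, the mean of $|T_v|$ is at least $|T|/2$.

Apply Lemma~\ref{lem:plun} to $T_v$ and $Y=c(T_v)$, with $\gamma_n=g_n+v_n$. If $b\in V_l$, then $(g_l+v_l,p_2,p_3)$ lies in $R(b)$ and has depth less than $L$. When we average over all the variables, this triple is uniform on $G^3$. By Lemma~\ref{lem:sun}, the mean of $|V_l|$ is at most $h!L^hq^{d-3}$. Since $y$ ranges over $q^{d-1}$ words, \eqref{eq:light} follows.

\emph{Step 2: heavy words.} Fix $y,g_1,\dots,g_k,p_2,p_3$, and suppose that $c^j$ is $L$-heavy, with index $l$. For each $v$ for which $c^j$ is $(v,l)$-deep, choose a sunflower as in the definition. Translate it by $-(g_l+v_l,p_2,p_3)$, and call the result $S_v$. There is a set $U'\subseteq U$, of density at least $1/(2k2^h)$, on which all $S_v$ have the same admissible hull $\Gamma$.

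Choose $v$ uniformly in $U'$, and then $x$ uniformly in $S_v$. This defines a distribution $\nu$ on $\Gamma_l$. For each $\omega$ in its support, some word of $X$ is obtained from $c^j$ by adding the $k+2$ coordinates of $(g_1,\dots,g_k,p_2,p_3)+\omega$ at suitable positions.

Consider a form $\mu'(v)+\lambda(x)$ that does not vanish on $\Gamma_l$. If $\lambda$ does not vanish on $\Gamma$, it is injective on each $S_v$, so every value has probability at most $1/L$. Otherwise $\mu'$ does not vanish on $U$, and every value has probability $O(q^{-1/(4M)})$. As $L\le q^2$, Proposition~\ref{prop:approx} applies with $\kappa=O(L^{-1/(8M)})$.

Except with probability $O(L^{-hk-h-2})$, the noise of the batch $(l,\Gamma)$ is therefore $\sigma$-close to an element of the support of $\nu$. If this happens and the outcome is good, then $X$ contains a zero of $f_j$, by Lemma~\ref{lem:ineq}.

\emph{Step 3: summation.} Put $L_1=\max(L_0,\lceil d^{1/(hk)}\rceil)$. Suppose that $X$ survives with index $j$. Then either $c^j$ is not $L_1$-heavy, or it is $L$-heavy but not $2L$-heavy for some $L\in\{L_1,2L_1,4L_1,\dots\}$. We combine~\eqref{eq:light} with Step 2 and a union bound over $j$. The survival probability is
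\[
O\Big(\frac{d^{1/k}\log(2d)}{q^2}\Big(L_1^h+\sum_L(2L)^h\,d\,L^{-hk-h-2}\Big)\Big)=O\Big(\frac{d^{2/k}\log(2d)}{q^2}\Big).
\]
Proposition~\ref{prop:rank} now gives the lower bound.
\end{IEEEproof}

\section{Exact Order for Large Alphabets}
\label{sec:large}

The loss in Theorem~\ref{thm:main} arises because the $d-1$ possible values of $j$ are treated separately. When $q$ is large, we show that a surviving set is locally described by three block sums. All values of $j$ in a block can then be treated at once.

In this section $k=1$, so all implied constants are absolute. Weights are written in units of $1/48$. Thus $W_1=20$, $W_2=28$, $W_3=48$ and $3\sigma=6$. We use two new kinds of batches in place of those of Section~\ref{sec:rings}.

\emph{Triple batches.} For each admissible $\Gamma\le G^3$, take the noise $x$ uniform on $\Gamma$ and put $z^\Gamma=(x_1,p_2+x_2,p_3+x_3)$.
\begin{itemize}
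\item If no coordinate vanishes on $\Gamma$, the markers are $z^\Gamma_\iota$ and $z^\Gamma_\iota+p_1$ for $\iota=1,2,3$, each of weight $16$. All three indices are called \emph{allowed}.
\item If $x_2$ or $x_3$ vanishes, the markers are $z^\Gamma_\iota$ and $z^\Gamma_\iota+p_1$ for the other two indices $\iota$, each of weight $14$. These two indices are allowed.
\item If $x_1$ vanishes, the markers are $z^\Gamma_2$ and $z^\Gamma_3$, each of weight $14$. Only the index $1$ is allowed.
\end{itemize}
Adding $p_1$ to an allowed coordinate of $z^\Gamma$ gives three markers, possibly including a basic one, of total weight $48$. The index $1$ is always allowed.

\emph{Quadruple batches.} Consider each admissible $\Gamma\le G^4$ on which $x_4$ does not vanish and at most one of $x_1,x_2,x_3$ vanishes. Take the noise $x$ uniform on $\Gamma$. The markers are $x_4$, of weight $6$, and the elements $p_\iota+x_\iota$ for which $x_\iota$ does not vanish. The latter have weight $14$ if there are three of them, and weight $11$ if there are two. In both cases $(p_1+x_1,p_2+x_2,p_3+x_3,x_4)$ consists of markers of total weight $48$.

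\begin{lemma}
These batches are sound.
\end{lemma}

\begin{IEEEproof}
By admissibility, it suffices to consider a nonempty noise-free multiset $Z$. It has at least two elements.

In a triple batch this gives $w(Z)\ge28$. All three $p_\iota$ can occur only in the first case. There $|Z|\ge3$, since $x_2+x_3=-x_1$ does not vanish, and so $w(Z)\ge48$.

Consider a quadruple batch with weights $14,14,14,6$. If one or two of the $p_\iota$ occur, then $w(Z)\ge20$ or $w(Z)\ge28$, respectively. If all three occur, a fourth element is needed because $x_4$ does not vanish, and so $w(Z)\ge48$.

Finally, consider the weights $11,11,6$. The three corresponding noise coordinates sum to zero and none of them vanishes. Hence no two distinct markers form a noise-free pair. This gives $w(Z)\ge22$ if one $p_\iota$ occurs, and $w(Z)\ge28$ if two occur.
\end{IEEEproof}

\begin{theorem}
\label{thm:exact}
There are absolute constants $c,C>0$ with the following property. If $\rrr$ is a finite field or $\zz_q$, and if $d\ge3$ and $q\ge d^C$, then
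\[
c\,dq^2\le\xc(\cK_d)\le(d-2)q^2 .
\]
\end{theorem}

\begin{IEEEproof}
The only property of the ring that we use is
\begin{equation}
nG=0\quad\text{or}\quad|nG|\ge q/n\qquad\text{for all }n\ge1.
\label{eq:torsion}
\end{equation}
By Theorem~\ref{thm:main} we may assume $d\ge4$. Fix $X\subseteq\code_d$. By Proposition~\ref{prop:rank}, it suffices to show that $X$ survives with probability $O(q^{-2})+d^{O(1)}q^{-3}$.

For $J\subseteq\{1,\dots,d\}$, the \emph{$J$-section} through a word consists of the elements of $\code_d$ which agree with that word outside $J$. It has $q^{|J|-1}$ points.

\emph{Step 1: covering by lines.} Fix distinct $i,j\ge2$. Consider the sunflowers contained in $X$ and in a $\{j,1,i,l\}$-section, for some $l\notin\{j,1,i\}$, on which at most one of the coordinates $j,1,i$ is constant. For $L\ge2$, let $X_{ij}(L)$ be the set of points of $X$ that lie in no such sunflower of size at least $L$.

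In a $\{j,1,i,l\}$-section, choose a maximal subset of $X_{ij}(L)$ in which no two points agree in two of the coordinates $j,1,i$. By Lemma~\ref{lem:sun}, it has at most $h!L^h$ points. Hence the part of $X_{ij}(L)$ in this section is covered by $3h!L^h$ lines
\begin{equation}
\{a+g(e_l-e_\beta):g\in G\},\qquad\beta\in\{j,1,i\}.
\label{eq:lines}
\end{equation}
In particular, $X_{ij}(L)$ has density at most $3h!L^h/q^2$ in $\code_d$.

Suppose that $a^i\in X\setminus X_{ij}(L)$ with $L\ge L_0$. Translate a corresponding sunflower by $-a^i$, and apply Proposition~\ref{prop:approx} to the uniform distribution on it, with $\kappa=1/L$. If coordinate $l$ varies, we use the quadruple batch of its hull. Otherwise we use a triple batch, with allowed index $1$. By Lemma~\ref{lem:ineq}, the conditional probability that the outcome is good and $X$ contains no zero of $f_j$ is $O(L^{-A})$.

Put $L_1=\max(L_0,d)$, $X_{ij}=X_{ij}(L_1)$ and $N=3h!L_1^h=d^{O(1)}$. We sum over $i$, $j$ and $L\in\{L_1,2L_1,\dots\}$. Survival with $a^i\notin X_{ij}$ has probability
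\[
O\Big(d^2q^{-2}\sum_LL^{h-A}\Big)=O(q^{-2}).
\]

\emph{Step 2: flats.} A \emph{flat} $F$ is given by an ordered partition $(B_1,B_2,B_3)$ of the positions into nonempty blocks, with $1\in B_2$, and by three block sums adding up to zero. We also write $F$ for the set of words having these block sums. For $b\in G^d$, let $z_F(b)\in G^3$ be the triple of block sums of $a-b$, where $a\in F$ is arbitrary.

Each $a\in X_{ij}$ determines a flat $F_{ij}(a)$ containing it, as follows. Put $j,1,i$ into $B_1,B_2,B_3$, respectively. For every other position $l$, choose one of the covering lines~\eqref{eq:lines} through $a$, and put $l$ into the block of $\beta$.

Let $4\le|J|\le20$. A \emph{piece} is the intersection of a $J$-section with a flat all of whose blocks meet $J$, recorded together with the induced partition of $J$. It has $q^{|J|-3}$ points. Given $0<\zeta<1$, call a piece \emph{dense} if it contains at least $(\zeta q)^{|J|-3}$ points of some $X_{ij}$ with $\{1,i,j\}\subseteq J$. Call $a\in X_{ij}$ \emph{regular} if, for every such $J\supseteq\{1,i,j\}$, the piece of $F_{ij}(a)$ through $a$ is dense.

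The irregular points of $X_{ij}$ have density at most $d^{O(1)}\zeta/q^2$ in $\code_d$. To see this, fix $J$ and a partition of $J$, and take the points of $X_{ij}$ which induce that partition. For each $l\in J\setminus\{1,i,j\}$, they are covered by $Nq^{d-4}$ lines in the corresponding direction~\eqref{eq:lines}. Repeatedly delete all points from any such line on which fewer than $\zeta q$ points remain. At most $17N\zeta q^{d-3}$ points are deleted. Each remaining point has at least $\zeta q$ remaining points on each of its $|J|-3$ lines. These directions are coordinate axes of its piece, so induction on the number of axes shows that the piece is dense.

We may therefore choose $\zeta=d^{-O(1)}$ so that the probability of $a^i$ being an irregular point of $X_{ij}$, for some $i,j$, is at most $q^{-2}$. Each $J$-section has only $d^{O(1)}$ dense pieces. Indeed, it contains at most $Nq^{|J|-3}$ points of each relevant $X_{ij}$, and distinct pieces with the same partition are disjoint.

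Let $\cF_n(b)$ be the set of flats $F_{ij}(a)$, over all $i,j$ and all regular $a\in X_{ij}$ within Hamming distance $n$ of $b$. We call $a$ an \emph{anchor} of the flat, and $\{j,1,i\}$ its \emph{base}. Say that $F\in\cF_2(y)$ is \emph{matching} if $z_F(y)=(0,p_2,p_3)$. It remains to bound the probability of the following event: the outcome is good, and there are a matching flat $F$ and an index $j$ in its first block such that $X$ contains no zero of $f_j$.

\emph{Step 3: two rare events.} We discard two events of probability $d^{O(1)}q^{-3}$.

The first event is that there are a matching flat $F$, flats $F',F''\in\cF_4(y)$ and a form $\lambda$ with the following property. The function $\psi=\lambda z_{F'}-\lambda z_{F''}$ vanishes at $y$, but is not equal to $n(z_F)_1$ for any integer $|n|\le2M$.

To bound its probability, let $l_0$ be the base position in the first block of $F$. For a suitable $|n|\le2M$, the function $\psi'=\psi-n(z_F)_1$ does not depend on coordinate $l_0$. It vanishes at $y$ but not identically. So it depends on some other coordinate $l$, through a coefficient of absolute value at most $4M$. Let $J$ contain $l$, the three bases, and the positions in which the three anchors differ from $y$. We can arrange that $4\le|J|\le20$.

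The three flats define dense pieces in the $J$-section through $y$, and these pieces determine $z_F,z_{F'},z_{F''}$ as functions of the coordinates in $J$. The list of dense pieces depends only on the coordinates of $y$ outside $J$. Fix those coordinates, and fix the pieces, $\lambda$, $l_0$ and $l$. By~\eqref{eq:torsion}, the equations
\[
\psi'(y)=0,\qquad z_F(y)_1=0,\qquad z_F(y)_2=p_2
\]
hold with probability at most $4M/q^3$. There are $d^{O(1)}$ choices of $J$ and of the other data, which proves the bound.

The second event is that a matching flat exists, and some point of a dense piece in a section through $y$ is not $(\sigma/d)$-close to any point of $X$ in that piece. A matching flat exists with probability $d^{O(1)}q^{-2}$, by the same count over dense pieces without the equation for $\psi'$. Condition on $y$ and $p_2$, and fix one of the $d^{O(1)}$ dense pieces in sections through $y$.

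Translate this piece to a subgroup of $G^{|J|}$, and let $\nu$ be uniform on the translated points of $X$. We apply Proposition~\ref{prop:approx} with $A=1$, $\eta=\sigma/d$ and a height $M'=O(d^3)$. By~\eqref{eq:torsion}, a form of height $M'$ that does not vanish on the subgroup takes at least $q/(2M')$ values on it. Thus we may take $\kappa=2M'\zeta^{-17}/q$. Since $t$ and $|J|$ are bounded by absolute constants, the exceptional probability is $d^{O(1)}/q$. This proves the second bound.

\emph{Step 4: counting matching flats.} Sunflowers of flats are taken with respect to the maps that send $F$ to the function $\lambda z_F$, where $\lambda$ is a form. We claim that the expected number of matching flats of depth less than $L$ in $\cF_4(y)$ is at most $h!L^h/q^2$.

Fix $F$ and a position $l$ in its first block. Given $y$, the condition $z_F(y)_2=p_2$ has probability $1/q$. Moreover, $(y,g)\mapsto y'=y+ge_l$ is a bijection from $\{y:z_F(y)_1=0\}\times G$ to $G^d$. If $F\in\cF_2(y)$, then $F\in\cF_3(y')\subseteq\cF_4(y)$. So the contribution of $F$ is at most $q^{-2}$ times the probability, for uniform $y'$, that $F$ belongs to $\cF_3(y')$ and has depth less than $L$ there. Summing over $F$ and using Lemma~\ref{lem:sun} proves the claim.

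Now suppose that a matching flat $F$ lies in a sunflower of size $L\ge(4M+1)L_0$ in $\cF_4(y)$, and that the first rare event does not occur. Choose $F'$ uniformly in the sunflower, and consider the zero-sum triple $z_{F'}(y)-z_F(y)$. If the functions $\lambda z_{F'}$ are all equal, then $\lambda$ vanishes on this triple. If they are all distinct, each value at $y$ is shared by at most $4M+1$ of them. Hence the hull $\Gamma$ of these triples is admissible, and Proposition~\ref{prop:approx} applies with $\kappa=(4M+1)/L$. Except with probability $O(L^{-A})$, there is an $F'$ in the sunflower for which $z_{F'}(y)$ is $\sigma$-close to $z^\Gamma$.

This single flat $F'$ serves for every $j$ in the first block of $F$. Let $j$ lie in block $\tau$ of $F'$. If coordinate $\iota$ vanishes on $\Gamma$, then $(z_{F'})_\iota=(z_F)_\iota$ as functions, so $F'$ and $F$ have the same $\iota$-th block. It follows that $\tau$ is allowed. The triple $z_{F'}(c^j)$ is obtained from $z_{F'}(y)$ by adding $p_1$ to coordinate $\tau$. It is therefore $\sigma$-close to three markers of total weight $1$.

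Take $J$ containing $j$, the base of $F'$, and the positions where its anchor differs from $y$. The resulting dense piece contains a word $a$ for which $a-c^j$ is supported on the base, with entries $z_{F'}(c^j)$. Outside the second rare event, some word of $X$ is $(\sigma/d)$-close to $a$. For a good outcome, that word is a zero of $f_j$, by Lemma~\ref{lem:ineq}.

Finally, group the matching flats by depth, using the thresholds $L=2^n(4M+1)L_0$, $n\ge0$. Outside the rare events, the remaining survival probability is
\[
O\Big(q^{-2}\Big(1+\sum_L(2L)^hL^{-A}\Big)\Big)=O(q^{-2}).
\]
This completes the proof.
\end{IEEEproof}

\section{Low-Density Parity-Check Codes}
\label{sec:ldpc}

We turn to the whole decoding program. Following~\cite{FSBG}, let $\bQ$ be the polytope of symbol indicators whose restriction to each check lies in the convex hull of its local codewords. The next theorem shows that no substantial saving comes from sharing auxiliary variables between checks. The inductive step adapts a pyramid argument for Cartesian products~\cite{TWZ}.

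\begin{theorem}
There is an absolute constant $c>0$ with the following property. Consider a parity-check matrix over $\rrr$ with $m$ rows, whose nonzero entries are units. Suppose that its row weights lie between $3$ and $d$, that its column weights lie between $1$ and $d'$, and that its Tanner graph has no cycle of length four. Then
\[
\frac{c\,mq^2}{(dd')^2}\le\xc(\bQ)\le m(d-2)q^2 .
\]
\end{theorem}

\begin{IEEEproof}
The upper bound is from~\cite{FSBG}. For the lower bound, greedily select $m'\ge m/(dd')^2$ checks at pairwise distance greater than four in the Tanner graph. Assign arbitrary local codewords to them, and give every other symbol the uniform distribution. Any other check contains at most one assigned symbol, and so at least two uniform ones. The uniform distribution on its local codewords consistent with the assignment then has the required marginals.

Thus $\bQ$ projects onto the product of the $m'$ selected local polytopes. This product has a face isomorphic to $\cK_3^{m'}$. It suffices to prove $\xc(\cK_3^{m'})=\Omega(m'q^2)$. For bounded $q$ this follows from the dimension, so assume that $q$ is large.

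Use the construction of Section~\ref{sec:rings} with $d=3$ and $k=2$. Its proof shows that $\Omega(q^2)$ nonnegative functions are needed to generate the $f_j$ from good outcomes. Each such $f_j$ vanishes on a fraction $\Omega(1)$ of $\code_3$. Indeed, by Lemma~\ref{lem:ineq} it vanishes at $a^j+(g,g',-g-g')$ whenever $\|g\|,\|g'\|\le\sigma/6$. A fraction $\Omega(1)$ of $G$ satisfies this bound, by the pigeonhole principle applied to the $t$ characters.

Let $\cP$ be a polytope of positive dimension, and take a smallest set of generators for $\cK_3\times\cP$. Then $\Omega(q^2)$ of them are used in expressing the functions $f_j$ of the first factor. Each of these vanishes on the vertices of $\{a\}\times\cP$ for a fraction $\Omega(1)$ of the words $a\in\code_3$. So, for some $a$, $\Omega(q^2)$ generators vanish on that face. The others generate all nonnegative affine functions on $\cP$. Theorem~\ref{thm:yan} gives $\xc(\cK_3\times\cP)\ge\xc(\cP)+\Omega(q^2)$, and induction on $m'$ finishes the proof.
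\end{IEEEproof}

\section{Future Research}
\label{sec:future}

We conjecture that $\xc(\cK_d)=\Theta(dq^2)$ for all $d\ge3$ and all finite rings. Theorem~\ref{thm:exact} proves this for fields and for $\zz_q$ when $d\le q^{1/C}$. For larger degrees, and for other rings, Theorem~\ref{thm:main} leaves a factor $d^{o(1)}$ undetermined.

Our constants are far too small to be informative for the alphabets used in practice, and it would be useful to obtain good ones. The bounds also concern exact representations only. The relaxations in~\cite{HY},~\cite{LD},~\cite{RH} raise the question of how the size of a program trades against its loss in error-correcting performance.

\appendix
\subsection*{Proof of Proposition~\ref{prop:approx}}

Put $Q=(2M+1)^{nt}$. We examine the characters in order, and maintain a set $T$ of accepted indices. The index $\tau$ is accepted if
\begin{equation}
\Big|\mathbb{E}_{v\sim\nu}\prod_{\xi\in T\cup\{\tau\}}\chi_\xi(\mu_\xi(v))\Big|\le\frac1{2Q}
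\label{eq:accept}
\end{equation}
for all choices of forms $\mu_\xi$ such that $\mu_\tau$ does not vanish on $\Gamma$.

Condition on the earlier characters, and fix the forms. By orthogonality of characters, the mean square of the left side of~\eqref{eq:accept} is at most the probability that $\mu_\tau$ agrees on two independent samples from $\nu$. This is at most $\kappa$. By Markov's inequality and a union bound over the forms, $\tau$ is rejected with conditional probability at most $4Q^3\kappa$. Hence the probability of $A$ or more rejections is at most $(4tQ^3\kappa)^A$.

Suppose that fewer than $A$ indices are rejected, and let $T$ be the final set. Define
\[
K(x)=\prod_{\tau\in T}\prod_{l=1}^n\Big|\frac{1+\chi_\tau(x_l)}2\Big|^{2M}.
\]
By the binomial theorem, $K$ is a convex combination of the functions $\prod_{\tau\in T}\chi_\tau(\mu_\tau(x))$. The term with all coefficients zero has weight at least $1/Q$, because $\binom{2M}{M}\ge4^M/(2M+1)$.

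Fix $x\in\Gamma$, and average $K(x-v)$ over $v\sim\nu$. A term whose forms all vanish on $\Gamma$ is identically $1$ there. Every other term has a mean of absolute value at most $1/(2Q)$, by~\eqref{eq:accept} applied to the last index whose form does not vanish. So some $v$ in the support of $\nu$ satisfies $K(x-v)\ge1/(2Q)$.

For $|\omega|=1$ we have $|(1+\omega)/2|^2\le\exp(-|1-\omega|^2/4)$. Therefore, for every $l$,
\[
\sum_{\tau\in T}|1-\chi_\tau(x_l-v_l)|^2\le\frac{4\ln(2Q)}M .
\]
Each rejected index contributes at most $4$ to the full sum. Thus
\[
\|x_l-v_l\|^2\le\frac{8n\ln(2M+1)}M+\frac{4(A-1)}t\le\eta^2 ,
\]
as required. \hfill$\blacksquare$

\end{document}
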